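# Conditional Independence Testing for Gaussian Functional Data: Hardness in All Dimensions and a Zero–One Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider testing whether jointly Gaussian Hilbertian random variables $X$ and $Y$ are conditionally independent given $Z$. Lundborg, Shah and Peters showed that power cannot exceed size when $Z$ is infinite-dimensional and one of $X$ and $Y$ is finite-dimensional, and asked what happens when all three are functional. We show that hardness persists, with no condition on the dimensions or covariances of $X$ and $Y$. When $Z$ is finite-dimensional with known distribution, we find the sample size needed for testing up to universal constants. We then restrict the null to functional linear models with Hilbert–Schmidt regression operators and prove a zero–one law: either no test has power above its size, or two observations give a test of size zero and power one. We give a necessary and sufficient condition for each case, and locate the boundary explicitly for polynomially decaying spectra.

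## 1 Introduction

In many applications each observation consists of several curves, and one wishes to know whether two of them are related once the others are accounted for. This is a question about the conditional independence $X\perp\!\!\!\perp Y\mid Z$. It underlies both edge selection in functional graphical models and significance testing in functional regression. For instance, in the model

$$
Y(t)=\int_0^1\beta_X(s,t)X(s)\,ds+\int_0^1\beta_Z(s,t)Z(s)\,ds+\varepsilon(t),
$$

with $\varepsilon$ independent of $(X,Z)$, the hypothesis $\beta_X=0$ implies $X\perp\!\!\!\perp Y\mid Z$.

For continuous random vectors, Shah and Peters (2020) proved that no valid test has power against any alternative; see also Neykov et al. (2021). Their null distributions are far from Gaussian. Lundborg, Shah and Peters (2022), henceforth LSP, showed that for functional data even Gaussianity does not help. Their Theorem 1 gives power at most size when the joint covariance is injective, $Z$ is infinite-dimensional and $Y$ is finite-dimensional. This holds even if the law of $Z$ is known.

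Their theorem does not cover a functional response, as in the model above. In their conclusion, LSP pose the case of three infinite-dimensional variables as an open problem, and suggest that the null might then be small enough to be testable. We show that it is not. Their suggestion does become correct, for an exactly identifiable set of alternatives, once the regression kernels are required to be square-integrable.

Later impossibility results concern pointwise asymptotic level (Sutherland, 2026) and finite-precision tests (Boeken et al., 2026), both for nonparametric nulls. Tang and Li (2026) construct a kernel test for functional data under smoothness assumptions. We are not aware of an earlier answer to the question of LSP.

Several of our tools come from earlier work. Lower bounds through mixtures of nulls go back to Kraft (1955); Larsson et al. (2026) give a general treatment. Spreading a confounder over many coordinates of $Z$ is the idea of LSP, who use random signs. We use Gaussian coefficients, which make the mixture conditionally Gaussian. Our test statistics are second-order U-statistics like those of Robins et al. (2008), Cai and Ma (2013) and Kong and Valiant (2018). We control them by anti-concentration, as Diakonikolas et al. (2023) do for testing a Gaussian mean. Perfect discrimination between two given Gaussian laws is classical, through the Feldman–Hájek theorem (Bogachev, 1998), but here a single test must work against a whole composite null.

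### 1.1 Main contributions and organisation

**Hardness holds whenever $Z$ is infinite-dimensional, and only then.** Theorem 1 in Section 2 removes both the dimension restriction and the injectivity assumption of LSP, and gives a converse.

**For finite-dimensional $Z$, the optimal sample size can be determined.** Theorem 2 gives it up to constants that do not depend on the dimensions of $X$ and $Y$.

**Functional linear models obey a zero–one law.** Theorem 3 in Section 3 shows that each alternative is either impossible to detect or perfectly detectable, and says which.

**The boundary depends on the smoothness of $X$ and $Y$ relative to $Z$.** Theorem 4 locates it for polynomially decaying spectra. On the testable side, the null need not fix the law of $Z$.

Section 4 lists open problems. All proofs are in the supplementary material.

### 1.2 Preliminaries and notation

Let $X,Y,Z$ take values in real separable Hilbert spaces $\mathcal H_X,\mathcal H_Y,\mathcal H_Z$. Put $V=(X,Y)$ and $\mathcal H=\mathcal H_X\oplus\mathcal H_Y$. Let $\mathcal P$ be the set of all Gaussian laws of $(X,Y,Z)$, degenerate or not. Write $\mathcal P_0$ for those with $X\perp\!\!\!\perp Y\mid Z$, and $\mathcal Q=\mathcal P\setminus\mathcal P_0$. A test $\psi_n$ is a measurable $[0,1]$-valued function of $n$ i.i.d. observations.

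We write $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm TR}$ for the operator, Hilbert–Schmidt and trace norms. The symbol $\preceq$ is the positive semidefinite order, $A_+$ is the positive part of a self-adjoint $A$, and $g\otimes h$ is the map $x\mapsto\langle g,x\rangle h$. The letter $\kappa$ denotes universal constants.

Fix $Q\in\mathcal Q$. Let $\mu_1\ge\mu_2\ge\cdots$ be the positive eigenvalues of the covariance of $Z$ under $Q$, with eigenvectors $e_j$, and let $d\in\mathbb N\cup\{\infty\}$ be their number. The scores $\zeta_j=\mu_j^{-1/2}\langle Z-\mathbb E_QZ,e_j\rangle$ are independent standard Gaussians.

Let $\mathcal P^Q$ consist of the laws in $\mathcal P$ with the same $Z$-marginal as $Q$, and put $\mathcal P_0^Q=\mathcal P^Q\cap\mathcal P_0$. Under $P\in\mathcal P^Q$,

$$
V=\mathbb E_PV+\sum_{j}\theta_j^P\zeta_j+\eta,\qquad \sum_j\|\theta_j^P\|^2<\infty, \tag{1}
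$$

where $\theta_j^P=\mathbb E_P(\zeta_jV)$ and $\eta\sim\mathcal N(0,C_P)$ is independent of $Z$. Conversely, any mean, square-summable coefficients and covariance operator define a member of $\mathcal P^Q$ through (1). The law $P$ is null exactly when $C_P$ is *block diagonal* with respect to $\mathcal H_X\oplus\mathcal H_Y$.

Write $C=C_Q$, with blocks $C_X$, $C_Y$ and $C_{XY}$. By Baker (1973),

$$C_{XY}=C_X^{1/2}RC_Y^{1/2}$$

for a unique contraction $R$ that vanishes on $\ker C_Y$ and maps into $\overline{\operatorname{ran}}\,C_X$. This is the *partial correlation operator*. Its approximation numbers are denoted $\rho_1\ge\rho_2\ge\cdots$. For compact $R$ they are the partial canonical correlations.

## 2 The hardness of testing in arbitrary dimension

Our first result makes no assumption on $\mathcal H_X$, $\mathcal H_Y$ or $R$.

**Theorem 1.** *Let $Q\in\mathcal Q$.*

*(i) If $d=\infty$, then for every $n$ and every test $\psi_n$,*

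$$
\mathbb E_Q\psi_n\le\sup_{P\in\mathcal P_0^Q}\mathbb E_P\psi_n .
$$

*Moreover, fix any block diagonal $D$ with $0\preceq D\preceq C$. The supremum may be restricted to those $P$ that have $C_P=D$, the same mean as $Q$, and a joint covariance operator with the same kernel as that of $Q$.*

*(ii) If $d<\infty$, then for every $n\ge2$ some test has power at $Q$ strictly greater than its size over $\mathcal P_0^Q$.*

One may always take $D=0$. If $Q$ has injective covariance, then so do the null laws in the restricted supremum. Part (i) therefore contains Theorem 1 of LSP and answers their question in the form in which it was asked. When $\|R\|_{\rm op}<1$, one may also take $D=(1-\|R\|_{\rm op})(C_X\oplus C_Y)$, so the result does not rely on nulls with vanishing noise.

A single observation is never enough. Indeed, $Q$ is a mixture of null laws with $C_P=0$ and a random mean.

We next quantify part (ii).

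**Theorem 2.** *Let $Q\in\mathcal Q$, $d<\infty$ and $n\ge2$, and put*

$$
r_n=\|R\|_{\rm HS}\,\min\big(\sqrt n,\;n/\sqrt d\big)\in(0,\infty].
$$

*(i) Every test satisfies $\mathbb E_Q\psi_n\le\sup_{P\in\mathcal P_0^Q}\mathbb E_P\psi_n+4r_n$.*

*(ii) Some test satisfies $\sup_{P\in\mathcal P_0^Q}\mathbb E_P\psi_n+\mathbb E_Q(1-\psi_n)\le\kappa\, r_n^{-1/9}$.*

The sample size needed to make the two errors sum to at most $1/2$ is thus, up to universal constants,

$$
\max\big(1,\ \|R\|_{\rm HS}^{-2},\ \sqrt d\,\|R\|_{\rm HS}^{-1}\big).
$$

The scale $\sqrt d/n$ is familiar from dense signal detection in regression (Ingster et al., 2010). The bound in Section A.1 of the supplement of LSP divides the coordinates of $Z$ among the $r$ canonical pairs, and is of order $n\|R\|_{\rm HS}\sqrt{r/d}$ for large $d$. Theorem 2 removes the factor $\sqrt r$ and shows that the resulting rate is optimal.

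## 3 Testing within functional linear models

Throughout this section $d=\infty$. Let $\mathcal L\subset\mathcal P$ consist of the laws under which

$$
V=v+\mathscr SZ+\eta ,
$$

with $v\in\mathcal H$, $\mathscr S$ Hilbert–Schmidt, and $\eta$ centred and independent of $Z$. On $L^2[0,1]$, these are the regressions with square-integrable kernels, as in Section 4.4 of LSP. Put $\mathcal L_0=\mathcal L\cap\mathcal P_0$ and $\mathcal L_0^Q=\mathcal L\cap\mathcal P_0^Q$. A law $P\in\mathcal P^Q$ belongs to $\mathcal L$ exactly when $\sum_j\|\theta_j^P\|^2/\mu_j<\infty$.

This is a real restriction. If $Z$ is Brownian motion, then $Y=Z(1/2)+\varepsilon$ has no square-integrable slope function. (The finite-dimensional reduction in LSP handles the regression on $Z$ as a bounded operator. Our proof of Theorem 1 does not need this.) It is natural to ask whether hardness survives the restriction to $\mathcal L$.

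### 3.1 A zero–one law

For a bounded self-adjoint $K$ on $\mathcal H$, define

$$
|K|_C=\inf\{\|A\|_{\rm HS}:A=A^*,\ K=C^{1/2}AC^{1/2}\},\qquad\inf\emptyset=\infty .
$$

A *decomposition* is a sequence $\pi=(D,\Gamma_1,\Gamma_2,\dots)$ of covariance operators on $\mathcal H$, with $D$ block diagonal and $\sum_j\operatorname{tr}\Gamma_j<\infty$. It attributes the part $\Gamma_j$ of $C$ to confounding by $\zeta_j$, and leaves $D$ as noise. Set

$$
\Delta_n(\pi)^2=n\Big|D+\sum_j\Gamma_j-C\Big|_C^2+n^2\sum_j|\Gamma_j|_C^2,
\qquad
B(\pi)=\sum_j\frac{\operatorname{tr}\Gamma_j}{\mu_j}.
$$

The first quantity measures how visible the confounding is in $n$ observations. The second measures the size of the regression operator it requires. Our criterion is

$$
\text{there is a decomposition }\pi\text{ with }\Delta_1(\pi)<\infty\text{ and }B(\pi)<\infty. \tag{H}
$$

**Theorem 3.** *Let $Q\in\mathcal L\cap\mathcal Q$.*

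*(i) If (H) holds, then $\mathbb E_Q\psi_n\le\sup_{P\in\mathcal L_0^Q}\mathbb E_P\psi_n$ for every $n$ and every test $\psi_n$.*

*(ii) If (H) fails, there is a test $\psi_2$ with $\mathbb E_Q\psi_2=1$ and $\mathbb E_P\psi_2=0$ for all $P\in\mathcal L_0^Q$.*

If the covariance of $Q$ is injective and $\|R\|_{\rm op}<1$, the supremum in (i) may be restricted to laws with injective covariance.

**Corollary 1.** *If $Q\in\mathcal L\cap\mathcal Q$ and $R$ is Hilbert–Schmidt, then (H) holds. In particular, it holds if $X$ or $Y$ is finite-dimensional.*

Thus, in the dimensions considered by LSP, hardness already holds over the smaller null $\mathcal L_0^Q$. The second case of Theorem 3 can arise only when all three variables are infinite-dimensional.

Theorem 3 rests on a finite-sample result. For $B>0$ let

$$
\mathcal L_0^Q(B)=\Big\{P\in\mathcal L_0^Q:\sum_j\|\theta_j^P-\theta_j^Q\|^2/\mu_j\le B\Big\},
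\qquad
\Delta_n(B)=\inf_{\pi:\,B(\pi)\le B}\Delta_n(\pi).
$$

**Proposition 1.** *Let $Q\in\mathcal L\cap\mathcal Q$, $n\ge2$ and $B>0$.*

*(i) For every $\epsilon>0$ and every test,*

$$\mathbb E_Q\psi_n\le\sup_{P\in\mathcal L_0^Q(B/\epsilon)}\mathbb E_P\psi_n+\sqrt2\,\Delta_n(B)+\epsilon .$$

*(ii) For every $0<\delta<\Delta_n(B)$, there is a $\{0,1\}$-valued test whose size over $\mathcal L_0^Q(B)$ and type II error at $Q$ sum to at most $\kappa\delta^{-1/9}$.*

### 3.2 Polynomially decaying spectra

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $C_Y$, with eigenvectors $u_k$. Let $\Pi_K$ be the projection onto the span of $u_{K+1},\dots,u_{2K}$. The notation $\lesssim$ hides constants that depend only on $Q$ and the exponents below.

**Theorem 4.** *Let $Q\in\mathcal L\cap\mathcal Q$, $a,b>1$ and $c\ge0$.*

*(i) Suppose that the $k$th eigenvalues of $C_X$ and $C_Y$ are $\lesssim k^{-a}$, that $\mu_j\gtrsim j^{-b}$, and that $\rho_k\lesssim k^{-c}$. If*

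$$a+(2b+1)c>b+1,$$

*then (H) holds, so no test has power at $Q$ above its size over $\mathcal L_0^Q$.*

*(ii) Suppose that $\nu_k\gtrsim k^{-a}$, that $\mu_j\lesssim j^{-b}$, and that $\|R\Pi_K\|_{\rm TR}\gtrsim K^{1-c}$ for all large $K$. If*

$$a+(2b+1)c\le b+1,$$

*then some test $\psi_2$ has power one at $Q$ and size zero over the whole of $\mathcal L_0$.*

The roles of $X$ and $Y$ in (ii) may be exchanged. Both sets of spectral assumptions hold if the eigenvalues have the stated exact orders and $R$ pairs the $k$th principal components of the two residuals with correlation of order $k^{-c}$. For such laws the theorem covers every $(a,b,c)$, including the boundary.

For example, let $X$ and $Y$ be Brownian motions with correlation $\rho\in(0,1)$, and let $Z$ be an independent Brownian motion. Then $a=b=2$ and $c=0$. Two observations separate this law perfectly from every Gaussian functional linear null model. If $X$ and $Y$ are replaced by their integrals, then $a=4$, and no sample size gives power above size.

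## 4 Conclusion

Over the full Gaussian null, testing is impossible precisely when $Z$ is infinite-dimensional. Over functional linear nulls, the answer depends on whether $Z$ is rough enough to account for the dependence between $X$ and $Y$, and there is no intermediate case.

Our perfect tests are tailored to the alternative and use fully observed curves. They mark the limits of impossibility results and are not proposed for practice. It would be useful to know how many grid points per curve are needed to approximate them. We have not found an exact criterion for general $Q$ when the null is $\mathcal L_0$ rather than $\mathcal L_0^Q$; Theorem 4 settles this only for polynomial spectra. The exponent $1/9$ in our error bounds has not been optimised.

# Supplementary material

Section A constructs mixtures of nulls and proves Theorems 1 and 2(i). Section B constructs tests and proves Theorem 2(ii). Section C proves the results of Section 3.

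For $d<\infty$, decompositions have only $d$ operators $\Gamma_j$. We write $\zeta_{ij}$ for the $j$th score of the $i$th observation, and

$$W=V-\mathbb E_QV-\sum_j\theta_j^Q\zeta_j .$$

The variable $W$ is defined almost surely under every $P\in\mathcal P^Q$. Under such a $P$, the pair $(W,Z)$ is Gaussian, with coefficients $\theta_j^P-\theta_j^Q$ and conditional covariance $C_P$.

## A Mixtures of null distributions

### A.1 Auxiliary lemmas

Douglas (1966) shows that if $LL^*\preceq tC$, then $L=C^{1/2}S$ with $\|S\|_{\rm op}^2\le t$. Hence, for self-adjoint $A$,

$$
LL^*\preceq tC\quad\Longrightarrow\quad|LAL^*|_C\le t\|A\|_{\rm HS}. \tag{2}
$$

On $\mathcal H_C=\overline{\operatorname{ran}}\,C$, the operator $C^{1/2}$ is injective with dense range. So there is at most one bounded $\bar K$ on $\mathcal H_C$ with $K=C^{1/2}\bar KC^{1/2}$. It exists if $|K|_C<\infty$, and then $|K|_C=\|\bar K\|_{\rm HS}$. By Douglas's result, it also exists if $0\preceq K\preceq tC$. It is positive semidefinite exactly when $K$ is.

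The following bound is standard; compare Devroye et al. (2018).

**Lemma 1.** *Let $\Sigma_0$ and $\Sigma=\Sigma_0^{1/2}(I+E)\Sigma_0^{1/2}$ be covariance operators, where $E$ is self-adjoint and Hilbert–Schmidt on $\overline{\operatorname{ran}}\,\Sigma_0$. Then $d_{\rm TV}\{\mathcal N(0,\Sigma),\mathcal N(0,\Sigma_0)\}\le\|E\|_{\rm HS}$.*

*Proof.* Diagonalise $E$ in an orthonormal basis $(v_k)$, with eigenvalues $t_k\ge-1$. The two laws are the images of $\prod_k\mathcal N(0,1+t_k)$ and $\prod_k\mathcal N(0,1)$ under $g\mapsto\sum_kg_k\Sigma_0^{1/2}v_k$. The squared Hellinger affinity of the $k$th factors is $2\sqrt{1+t_k}/(2+t_k)$. Therefore

$$
d_{\rm TV}^2\le1-\prod_k\frac{2\sqrt{1+t_k}}{2+t_k}\le\sum_k\frac{(\sqrt{1+t_k}-1)^2}{2+t_k}\le\sum_kt_k^2. \qquad∎
$$

Given a decomposition $\pi$, draw $\beta_j\sim\mathcal N(0,\Gamma_j)$ independently. Almost surely $\sum_j\|\beta_j\|^2<\infty$. Let $P_\beta\in\mathcal P_0^Q$ be the law (1) with the same mean as $Q$, coefficients $\theta_j^Q+\beta_j$, and conditional covariance $D$.

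**Lemma 2.** *Every test satisfies $\mathbb E_Q\psi_n\le\mathbb E_\beta\,\mathbb E_{P_\beta}\psi_n+\sqrt2\,\Delta_n(\pi)$.*

*Proof.* Assume $\Delta_n(\pi)<\infty$. Put $M_j=\bar\Gamma_j$, and let $A=\bar K$ for $K=D+\sum_j\Gamma_j-C$.

The observations $Z_1,\dots,Z_n$ have the same law under $Q$ as under the mixture. Conditionally on them, $(W_1,\dots,W_n)$ is centred Gaussian in both cases. Under $Q$, the $(i,l)$ block of its covariance is $\delta_{il}C$. Under the mixture, it is

$$
\delta_{il}D+\sum_j\zeta_{ij}\zeta_{lj}\Gamma_j=\delta_{il}C+C^{1/2}E_{il}C^{1/2},
\qquad
E_{il}=\delta_{il}A+\sum_j(\zeta_{ij}\zeta_{lj}-\delta_{il})M_j .
$$

The terms of the last series are independent and centred. So it converges in Hilbert–Schmidt norm, both almost surely and in mean square, and the block operator $E=(E_{il})$ satisfies

$$
\mathbb E\|E\|_{\rm HS}^2=n\|A\|_{\rm HS}^2+n(n+1)\sum_j\|M_j\|_{\rm HS}^2\le2\Delta_n(\pi)^2 .
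$$

Apply Lemma 1 conditionally on $Z_1,\dots,Z_n$, and then Jensen's inequality. ∎

The next lemma isolates the part of $C$ that carries the dependence. Put

$$
C_0=C_X\oplus C_Y,\qquad
\mathbf R=\begin{pmatrix}0&R\\R^*&0\end{pmatrix},\qquad\text{so that}\qquad C=C_0^{1/2}(I+\mathbf R)C_0^{1/2}.
$$

**Lemma 3.** *Let $D_*=C_0^{1/2}(I-|\mathbf R|)C_0^{1/2}$ and $T=\sqrt2\,C_0^{1/2}\mathbf R_+^{1/2}$. Then $D_*$ is a block diagonal covariance operator and $C=D_*+TT^*$. The $k$th approximation number of $\mathbf R_+$ is at most $\rho_k$. For every orthogonal projection $E$,*

$$
|TET^*|_C^2\le4\sum_{k\le\operatorname{rank}E}\rho_k^2 .
$$

*Proof.* We have $|\mathbf R|=|R^*|\oplus|R|\preceq I$ and $\mathbf R+|\mathbf R|=2\mathbf R_+$, which gives the first two claims.

Let $R=U|R|$ be the polar decomposition. Then $\mathbf R_+=J|R|J^*$ for the contraction $Jy=(Uy,y)/\sqrt2$. This gives the third claim.

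Finally, let $L=C_0^{1/2}\mathbf 1_{(0,1]}(\mathbf R)$. Then $LL^*\preceq C$ and $TET^*=2L\mathbf R_+^{1/2}E\mathbf R_+^{1/2}L^*$. By (2),

$$|TET^*|_C\le2\|\mathbf R_+^{1/2}E\mathbf R_+^{1/2}\|_{\rm HS}=2\|E\mathbf R_+E\|_{\rm HS}.$$

The operator $E\mathbf R_+E$ has rank at most $\operatorname{rank}E$, and its $k$th approximation number is at most $\rho_k$. ∎

### A.2 Proof of Theorem 1

*Part (i).* Write $C-D=\sum_k\lambda_kv_k\otimes v_k$, with $\lambda_k>0$ and $(v_k)$ orthonormal. Fix $\epsilon\in(0,1)$. For $k,l\ge1$ put

$$p_k=\epsilon2^{-k},\qquad w_{kl}=p_k(1-p_k)^{l-1}.$$

Then $\sum_lw_{kl}=1$ and $\sum_lw_{kl}^2\le p_k$.

Since $d=\infty$ and $\|\theta_j^Q\|+\sqrt{\mu_j}\to0$, we can choose distinct indices $j(k,l)$ such that

$$
\|\theta_{j(k,l)}^Q\|+\sqrt{\mu_{j(k,l)}}\le\sqrt{w_{kl}}. \tag{3}
$$

Let $\Gamma_{j(k,l)}=w_{kl}\lambda_kv_k\otimes v_k$, and let all other $\Gamma_j$ be zero. Then $D+\sum_j\Gamma_j=C$. Since $\lambda_kv_k\otimes v_k\preceq C$, (2) gives $|\Gamma_{j(k,l)}|_C\le w_{kl}$. Hence $\Delta_n(\pi)^2\le n^2\epsilon$, and Lemma 2 yields

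$$
\mathbb E_Q\psi_n\le\mathbb E_\beta\,\mathbb E_{P_\beta}\psi_n+n\sqrt{2\epsilon}.
$$

Each $P_\beta$ has the required mean and conditional covariance. As $\epsilon$ is arbitrary, it remains to show that almost every $P_\beta$ has the required kernel.

We have $\beta_{j(k,l)}=g_{kl}\sqrt{w_{kl}\lambda_k}\,v_k$ for independent standard Gaussians $g_{kl}$. Almost surely, $\sup_l|g_{kl}|=\infty$ for every $k$. Fix such a realisation. For $P\in\mathcal P^Q$, $h\in\mathcal H$ and $z\in\mathcal H_Z$,

$$
\operatorname{Var}_P(\langle V,h\rangle+\langle Z,z\rangle)=\langle C_Ph,h\rangle+\sum_j\big(\langle\theta_j^P,h\rangle+\sqrt{\mu_j}\langle e_j,z\rangle\big)^2. \tag{4}
$$

If $Ch=0$, then $Dh=0$ and $\langle v_k,h\rangle=0$ for all $k$, so (4) takes the same value under $P_\beta$ and $Q$. It therefore suffices to show that $Ch=0$ whenever (4) vanishes under either law.

For $Q$ this is immediate. If (4) vanishes under $P_\beta$, then $Dh=0$. Moreover, the term $j=j(k,l)$ and (3) give

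$$
|g_{kl}|\sqrt{\lambda_k}\,|\langle v_k,h\rangle|\le\|h\|+\|z\|\qquad\text{for all }k,l.
$$

Thus $\langle v_k,h\rangle=0$ for every $k$, and so $Ch=0$.

*Part (ii).* Choose $h,h'$ with $\langle h,C_{XY}h'\rangle\ne0$. Let $\Xi=(\langle X,h\rangle,\langle Y,h'\rangle,\zeta_1,\dots,\zeta_d)$, with covariance matrix $\Sigma^P$ and characteristic function $\chi_P$ under $P$. The continuous function

$$\Sigma\mapsto\Sigma_{12}-\sum_{j\le d}\Sigma_{1,j+2}\Sigma_{2,j+2}$$

vanishes at $\Sigma^P$ for all $P\in\mathcal P_0^Q$, but not at $\Sigma^Q$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{d+2}$. We claim that

$$\delta:=\inf_{P\in\mathcal P_0^Q}\int|\chi_P-\chi_Q|^2\,d\gamma>0 .$$

Otherwise some sequence of nulls has $\chi_{P_k}\to\chi_Q$ almost everywhere. Taking moduli gives $t^\top\Sigma^{P_k}t\to t^\top\Sigma^Qt$ for almost every $t$. Hence $\Sigma^{P_k}\to\Sigma^Q$, a contradiction.

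Now use the kernel discrepancy statistic (Gretton et al., 2012)

$$
f=\operatorname{Re}\int\big(e^{\mathrm it^\top\Xi_1}-\chi_Q(t)\big)\overline{\big(e^{\mathrm it^\top\Xi_2}-\chi_Q(t)\big)}\,d\gamma(t).
$$

It satisfies $|f|\le4$ and $\mathbb E_Pf=\int|\chi_P-\chi_Q|^2d\gamma$. The test $(4-f)/8$ therefore has power $1/2$ and size at most $1/2-\delta/8$. ∎

### A.3 Proof of Theorem 2(i)

Assume $\|R\|_{\rm HS}<\infty$. By Lemma 3, the decomposition with $D=D_*$ and $\Gamma_j=TT^*/d$ has $\Delta_n(\pi)\le2n\|R\|_{\rm HS}/\sqrt d$. By Lemma 2, power exceeds size by at most $4n\|R\|_{\rm HS}/\sqrt d$.

It remains to obtain the bound $4\sqrt n\|R\|_{\rm HS}$. This is trivial if $\|R\|_{\rm op}>1/2$. Otherwise $C_0\preceq2C$, and (2) gives

$$|C_0-C|_C\le2\|\mathbf R\|_{\rm HS}=2\sqrt2\|R\|_{\rm HS}.$$

Apply Lemma 2 with $D=C_0$ and all $\Gamma_j=0$. ∎

## B Tests based on polynomials

### B.1 Auxiliary lemmas

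We use Theorem 8 of Carbery and Wright (2001) in the following form. If $f$ is a polynomial of degree at most $k$ in a finite-dimensional Gaussian vector, and $\mathbb E|f|>0$, then for all $t>0$,

$$
\mathbb P(|f|<t)\le\kappa k\,(t/\mathbb E|f|)^{1/k}. \tag{5}
$$

The inequality extends to continuous polynomials of a Hilbertian Gaussian variable. Indeed, composing $f$ with finite-rank projections that increase to the identity gives convergence almost surely and in $L^1$, and Fatou's lemma applies.

The point of (5) is that it needs no upper bound on the variance of $f$ under the null.

**Lemma 4.** *(i) Let $f$ be a continuous polynomial of degree at most $8$ in $(W_i,Z_i)_{i\le n}$, and let $\mathcal N$ be a family of laws under which these variables are jointly Gaussian. Suppose that $\mathbb E_Q|f|\le1$ and $\mathbb E_P|f|\ge\delta>0$ for all $P\in\mathcal N$. Then the test $\mathbf 1\{|f|<\delta^{1/9}\}$ has size over $\mathcal N$ plus type II error at $Q$ at most $\kappa\delta^{-1/9}$.*

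*(ii) Let $\mathcal N_1\subseteq\mathcal N_2\subseteq\cdots$. Suppose that each $\mathcal N_l$ can be tested against $Q$ with arbitrarily small errors by $\{0,1\}$-valued tests based on $n$ observations. Then some test based on $n$ observations has power one and size zero over $\bigcup_l\mathcal N_l$.*

*Proof.* Part (i) follows from Markov's inequality under $Q$ and (5) under $P$. For (ii), choose $\psi^{(l)}$ with both errors at most $2^{-l}$ for $\mathcal N_l$. By the Borel–Cantelli lemma, $\liminf_l\psi^{(l)}$ is almost surely one under $Q$, and almost surely zero under each null law. ∎

Given self-adjoint finite-rank operators $F_0,\dots,F_m$ with $m\le d$, define

$$
\Lambda(K_0,K_1,\dots)=\sum_{j=0}^m\operatorname{tr}(F_jK_j),
$$

$$
\|\Lambda\|_*^2=\frac1n\|C^{1/2}F_0C^{1/2}\|_{\rm HS}^2+\frac1{n^2}\sum_{j=1}^m\|C^{1/2}F_jC^{1/2}\|_{\rm HS}^2 .
$$

For $n\ge2$, let $\hat C$ be the unbiased sample covariance of $W_1,\dots,W_n$, and put

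$$
f_\Lambda=\operatorname{tr}\{F_0(\hat C-C)\}+\frac1{n(n-1)}\sum_{i\ne l}\sum_{j=1}^m\zeta_{ij}\zeta_{lj}\langle W_i,F_jW_l\rangle .
$$

**Lemma 5.** *We have $\mathbb E_Qf_\Lambda^2\le4\|\Lambda\|_*^2$. For $P\in\mathcal P^Q$, with $\Gamma_j^P=(\theta_j^P-\theta_j^Q)\otimes(\theta_j^P-\theta_j^Q)$,*

$$
\mathbb E_Pf_\Lambda=\Lambda\Big(C_P+\sum_j\Gamma_j^P-C,\ \Gamma_1^P,\ \Gamma_2^P,\dots\Big).
$$

*Proof.* The formula for the mean follows from $\operatorname{Cov}_P(W)=C_P+\sum_j\Gamma_j^P$ and $\mathbb E_P(\zeta_jW)=\theta_j^P-\theta_j^Q$.

Under $Q$, the $W_i$ are $\mathcal N(0,C)$ and independent of the scores. The first term of $f_\Lambda$ is centred, with variance $2\|C^{1/2}F_0C^{1/2}\|_{\rm HS}^2/(n-1)$. The second term has mean zero given the $W_i$, so it is uncorrelated with the first. Its summands are uncorrelated across $j$ and across unordered pairs $\{i,l\}$. Its variance is therefore $2\sum_{j\ge1}\|C^{1/2}F_jC^{1/2}\|_{\rm HS}^2/\{n(n-1)\}$. Finally, use $n-1\ge n/2$. ∎

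### B.2 Proof of Theorem 2(ii)

Let $F$ be self-adjoint and of finite rank, with zero diagonal blocks, and put $\tilde F=C_0^{1/2}FC_0^{1/2}$. Take $F_0=-F$ and $F_1=\dots=F_d=F$. For $P\in\mathcal P_0^Q$ we have $\operatorname{tr}(FC_P)=0$, so Lemma 5 gives

$$
\mathbb E_Pf_\Lambda=\operatorname{tr}(FC)=\operatorname{tr}(\tilde F\mathbf R).
$$

Since $C\preceq2C_0$, we have $\|C^{1/2}FC^{1/2}\|_{\rm HS}\le2\|\tilde F\|_{\rm HS}$. Hence

$$
(\mathbb E_Qf_\Lambda^2)^{1/2}\le\frac{4\sqrt2\,\|\tilde F\|_{\rm HS}}{\min(\sqrt n,\,n/\sqrt d)}.
$$

Expand $R$ in the eigenbases of $C_X$ and $C_Y$. Any finite truncation of its matrix can be taken as the off-diagonal block of $\tilde F$. So the supremum of $\operatorname{tr}(\tilde F\mathbf R)/\|\tilde F\|_{\rm HS}$ over $F$ is $\sqrt2\|R\|_{\rm HS}$, whether or not this is finite.

After rescaling $F$, Lemma 4(i) therefore applies with any $\delta<r_n/4$. This proves the claim for finite $r_n$. For $r_n=\infty$, apply Lemma 4(ii) as well. ∎

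## C Proofs of the results in Section 3

### C.1 Proof of Proposition 1

*Part (i).* If $B(\pi)\le B$, then $\mathbb E_\beta\sum_j\|\beta_j\|^2/\mu_j\le B$. By Markov's inequality, $P_\beta\in\mathcal L_0^Q(B/\epsilon)$ with probability at least $1-\epsilon$. Apply Lemma 2 and take the infimum over $\pi$.

*Part (ii).* Consider the real vector space of sequences $(K_0,K_1,\dots)$ of bounded self-adjoint operators on $\mathcal H$, with the product of the weak operator topologies. It is locally convex and Hausdorff. Its continuous linear functionals are exactly the maps $\Lambda$ of Section B.1.

Let $\mathcal K$ be the convex set of all sequences

$$
\Big(D+\sum_j\Gamma_j-C,\ \Gamma_1,\ \Gamma_2,\dots\Big),
$$

where $D\succeq0$ is bounded and block diagonal, $\Gamma_j\succeq0$, and $\sum_j\operatorname{tr}\Gamma_j/\mu_j\le B$.

We first show that $\mathcal K$ is closed. The admissible sequences $(\Gamma_j)$ form a compact set, because $\|\Gamma_j\|_{\rm op}\le B\mu_j$ and the trace is lower semicontinuous on positive operators. On this set the sum $\sum_j\Gamma_j$ is continuous, because $\|\sum_{j>m}\Gamma_j\|_{\rm op}\le B\mu_{m+1}\to0$. Thus $\mathcal K$ is the sum of a compact set and the closed cone of sequences $(D,0,0,\dots)$, and so is closed.

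Next, let $\mathcal B$ consist of the sequences $(C^{1/2}A_jC^{1/2})_{j\ge0}$, with $A_j$ self-adjoint and

$$
n\|A_0\|_{\rm HS}^2+n^2\sum_{j\ge1}\|A_j\|_{\rm HS}^2\le\delta^2 .
$$

This set is convex. It is compact, being a continuous image of a weakly compact ball.

A point of $\mathcal K\cap\mathcal B$ would have $D$ of trace class, and would give a decomposition with $B(\pi)\le B$ and $\Delta_n(\pi)\le\delta$. As $\delta<\Delta_n(B)$, the two sets are disjoint. The Hahn–Banach theorem gives a functional $\Lambda$ with

$$
\inf_{\mathcal K}\Lambda>\sup_{\mathcal B}\Lambda=\delta\|\Lambda\|_* .
$$

Rescale $\Lambda$ so that $\|\Lambda\|_*\le1$ and $\inf_{\mathcal K}\Lambda\ge\delta$. This is possible also when $\|\Lambda\|_*=0$.

For $P\in\mathcal L_0^Q(B)$, the sequence in Lemma 5 belongs to $\mathcal K$. Hence $\mathbb E_Pf_\Lambda\ge\delta$, while $\mathbb E_Qf_\Lambda^2\le4$. Apply Lemma 4(i) to $f_\Lambda/2$. ∎

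### C.2 Proofs of Theorem 3 and Corollary 1

The main step is to show that a finite value of $\Delta_1$ can be made arbitrarily small.

**Lemma 6.** *If (H) holds, then $\inf\{\Delta_1(\pi):B(\pi)<\infty\}=0$.*

*Proof.* Take $\pi$ as in (H), and work on $\mathcal H_C$. Let $A$ and $M_j$ be as in the proof of Lemma 2. Since $D\preceq(1+\|A\|_{\rm op})C$, the operator $\bar D$ exists. We have

$$
\bar D+\sum_jM_j=I+A,
$$

where the series increases and converges strongly.

Obtain $D_m$ from $D$ by deleting the first $m$ terms of the spectral expansion of each diagonal block. Put

$$
S_m=\bar D_m+\sum_{j>m}M_j .
$$

Then $0\preceq S_m\preceq I+A$. The operator $\bar D-\bar D_m$ has finite rank, because $D-D_m$ does. It follows that

$$I-S_m=-A+(\bar D-\bar D_m)+\sum_{j\le m}M_j$$

is Hilbert–Schmidt. Also $\langle S_mh,h\rangle\to0$ for $h\in\operatorname{ran}C^{1/2}$, and hence for all $h\in\mathcal H_C$ by uniform boundedness.

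Let $E_m=\mathbf 1_{(1,\infty)}(S_m)$. Since $E_m\preceq S_m$, these projections tend strongly to zero. The operator $A_m=(S_m-I)_+$ satisfies

$$
0\preceq A_m=E_m(S_m-I)E_m\preceq E_mAE_m .
$$

As $A$ is Hilbert–Schmidt, $\|A_m\|_{\rm HS}\le\|E_mAE_m\|_{\rm HS}\to0$.

Now let $G_m=(I-S_m)_+$. This operator is Hilbert–Schmidt, and $S_m+G_m=I+A_m$. For $N\in\mathbb N$, define $\pi'$ by

$$
D'=D_m,\qquad\Gamma_j'=\mathbf 1\{j>m\}\,\Gamma_j+\mathbf 1\{j\le N\}\,N^{-1}C^{1/2}G_mC^{1/2}.
$$

Then $B(\pi')<\infty$ and $D'+\sum_j\Gamma_j'-C=C^{1/2}A_mC^{1/2}$. Consequently

$$
\Delta_1(\pi')\le\|A_m\|_{\rm HS}+\Big(\sum_{j>m}\|M_j\|_{\rm HS}^2\Big)^{1/2}+\frac{\|G_m\|_{\rm HS}}{\sqrt N}.
$$

Choose first $m$ and then $N$ large. ∎

*Proof of Theorem 3.* Suppose (H) holds. If $B(\pi)<\infty$, then $P_\beta\in\mathcal L_0^Q$ almost surely. Since $\Delta_n(\pi)\le n\Delta_1(\pi)$, Lemmas 2 and 6 give (i).

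If (H) fails, then $\Delta_2(B)=\infty$ for every $B$. As $\mathcal L_0^Q=\bigcup_{l\in\mathbb N}\mathcal L_0^Q(l)$, Proposition 1(ii) and Lemma 4(ii) give (ii).

It remains to justify the remark after the theorem. Suppose $Q\in\mathcal L$ has injective covariance and $\|R\|_{\rm op}<1$. Then $C$ is injective: if $Ch=0$, then $\langle V,h\rangle-\langle Z,\mathscr S^*h\rangle$ is constant, so $h=0$. Hence $C_0$ is injective.

Replace $D$ by $D+\epsilon C_0^2$. By (2), this changes $\Delta_1(\pi)$ by at most $\epsilon\|C_0\|_{\rm HS}/(1-\|R\|_{\rm op})$. By (4), it makes the covariance of every $P_\beta$ injective. ∎

*Proof of Corollary 1.* Take $\pi=(D_*,TT^*,0,0,\dots)$. By Lemma 3, $\Delta_1(\pi)\le2\|R\|_{\rm HS}$ and $B(\pi)\le\operatorname{tr}C/\mu_1$. ∎

### C.3 Proof of Theorem 4(i)

Since $a>1$, the inequality $a+(2b+1)c>b+1$ holds for all $c$ sufficiently close to $1/2$. Decreasing $c$ if necessary, we may assume $c<1/2$. Choose $\epsilon>0$ with

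$$b+1-a-(2b+1)c+b\epsilon<0 .$$

Approximation numbers satisfy $s_{2k-1}(AA')\le s_k(A)s_k(A')$. By Lemma 3, the $k$th eigenvalue of $T^*T$ is therefore $\lesssim k^{-a-c}$. For $i\ge0$, let $E_i$ be the projection onto the eigenvectors of $T^*T$ with positive eigenvalue and index in $[2^i,2^{i+1})$. Then $TT^*=\sum_iTE_iT^*$, and

$$
\operatorname{tr}(TE_iT^*)\lesssim2^{i(1-a-c)},\qquad|TE_iT^*|_C^2\le4\sum_{k\le2^i}\rho_k^2\lesssim2^{i(1-2c)} .
$$

Put $m_i=\lceil2^{i(1-2c+\epsilon)}\rceil$, and take

$$
D=D_*,\qquad\Gamma_j=\sum_{i:\,m_i\ge j}m_i^{-1}\,TE_iT^* .
$$

Then $D+\sum_j\Gamma_j=C$. By the triangle inequality,

$$
\Delta_1(\pi)\le\sum_im_i^{-1/2}|TE_iT^*|_C\lesssim\sum_i2^{-i\epsilon/2}<\infty .
$$

Moreover,

$$
B(\pi)\le\sum_i\frac{\operatorname{tr}(TE_iT^*)}{\mu_{m_i}}\lesssim\sum_i2^{i\{b+1-a-(2b+1)c+b\epsilon\}}<\infty .
$$

Thus (H) holds. ∎

### C.4 Proof of Theorem 4(ii)

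The assumed inequality and $a>1$ imply $c<1/2$. Subtract from $V$ its affine regression on $Z$ under $Q$, and centre $Z$ at its mean under $Q$. This affine bijection preserves $\mathcal L_0$. So we may assume that, under $Q$, the variables $V$ and $Z$ are centred and independent.

Under any $P\in\mathcal L_0$,

$$
Y=y+\mathscr TZ+\xi, \tag{6}
$$

where $\mathscr T$ is Hilbert–Schmidt and $\xi$ is centred and independent of $(X,Z)$. By Lemma 4, it suffices to find, for each $B$ and $\delta$, a continuous polynomial $g\ge0$ of degree at most $8$ in two observations such that $\mathbb E_Qg\le1$, and $\mathbb E_Pg\ge\delta$ whenever $\|\mathscr T\|_{\rm HS}^2\le B$.

*Step 1: statistics for one block of frequencies.* Fix a large $K$. Define $\Phi:\mathcal H_Y\to\mathbb R^K$ by $\Phi x=(\nu_k^{-1/2}\langle x,u_k\rangle)_{K<k\le2K}$, and put $U'=\Phi Y$.

The assumed lower bound on $\|R\Pi_K\|_{\rm TR}$ forces $C_X$ to have infinite rank. Hence $\|R\Pi_K\|_{\rm TR}$ is the maximum of $\sum_{K<k\le2K}\langle p_k,Ru_k\rangle$ over orthonormal $p_k\in\overline{\operatorname{ran}}\,C_X$. By approximation and the Gram–Schmidt procedure, at least half this value is attained by orthonormal vectors of the form $p_k=C_X^{1/2}h_k$. Put $U=(\langle X,h_k\rangle)_{K<k\le2K}$. Under $Q$, each of $U$ and $U'$ is standard Gaussian in $\mathbb R^K$, and

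$$
\mathbb E_Q\langle U,U'\rangle=\sum_k\langle p_k,Ru_k\rangle\gtrsim K^{1-c}. \tag{7}
$$

For $m\ge1$, put $Z^>=Z-\sum_{j\le m}\langle Z,e_j\rangle e_j$ and $\tau_m=\sum_{j>m}\mu_j^2$, so that $0<\tau_m\lesssim m^{1-2b}$. With subscripts indexing the two observations, define

$$
\begin{aligned}
f_1&=\langle U_1,U_1'\rangle-\mathbb E_Q\langle U,U'\rangle,\\
f_2&=\langle U_1,U_2\rangle\langle U_1',U_2'\rangle,\\
f_3&=\langle U_1,U_2\rangle\langle Z_1^>,Z_2^>\rangle .
\end{aligned}
$$

The cross-covariance of $U$ and $U'$ is a contraction, so $\mathbb E_Qf_1^2\le2K$. By the Cauchy–Schwarz inequality, $\mathbb E_Qf_2^2\le3K(K+2)\le9K^2$. By independence, $\mathbb E_Qf_3^2=K\tau_m$. Thus

$$
g_K=\frac13\Big(\frac{f_1^2}{2K}+\frac{f_2^2}{9K^2}+\frac{f_3^2}{K\tau_m}\Big)
$$

satisfies $\mathbb E_Qg_K\le1$.

*Step 2: an inequality under the null.* Fix $P\in\mathcal L_0$, and put

$$G=\mathbb E_P(U'U^\top),\qquad N=\mathbb E_P(Z^>U^\top),\qquad t_K=\|\Pi_K\mathscr T\|_{\rm HS}.$$

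Here $N$ is an operator from $\mathbb R^K$ to $\mathcal H_Z$. We have $\mathbb E_Pf_2=\|G\|_{\rm HS}^2$, $\mathbb E_Pf_3=\|N\|_{\rm HS}^2$ and $\|\Phi\mathscr T\|_{\rm HS}\lesssim K^{a/2}t_K$.

By (6), $G=G_1+\Phi\mathscr TN$, where $G_1$ collects the contributions of $y$ and of the first $m$ coordinates of $Z$. In particular, $G_1$ has rank at most $m+1$. Let $E$ be the projection onto its range. Then

$$
\operatorname{tr}G=\operatorname{tr}(EG)+\operatorname{tr}\{(I-E)\Phi\mathscr TN\}\le\sqrt{m+1}\,\|G\|_{\rm HS}+\|\Phi\mathscr T\|_{\rm HS}\|N\|_{\rm HS}.
$$

Write $s_K=\max(1,\mathbb E_Pg_K)$. Jensen's inequality gives

$$
|\mathbb E_Pf_1|\lesssim\sqrt{Ks_K},\qquad\|G\|_{\rm HS}\lesssim\sqrt{Ks_K},\qquad\|N\|_{\rm HS}\lesssim(K\tau_m)^{1/4}\sqrt{s_K}.
$$

Since $\mathbb E_Q\langle U,U'\rangle=\operatorname{tr}G-\mathbb E_Pf_1$, these bounds and (7) yield

$$
K^{1-c}\lesssim\sqrt{s_K}\,\Big(\sqrt{mK}+K^{a/2+1/4}m^{(1-2b)/4}\,t_K\Big).
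$$

Fix $\epsilon\in(0,1)$. Take $K$ so large that $\epsilon K^{1-2c}\ge1$, and set $m=\lceil\epsilon K^{1-2c}\rceil$. After division by $K^{1-c}$, the power of $K$ in the last term is $\{a+(2b+1)c-b-1\}/2\le0$. Therefore

$$
1\lesssim\sqrt{s_K}\,\big(\sqrt\epsilon+\epsilon^{(1-2b)/4}\,t_K\big), \tag{8}
$$

with a constant that does not depend on $P$, $K$ or $\epsilon$.

*Step 3: averaging over blocks.* Let $g$ be the average of $g_K$ over $M$ distinct powers of two, all large enough for (8). Then $\mathbb E_Qg\le1$.

The corresponding projections $\Pi_K$ are mutually orthogonal. So if $\|\mathscr T\|_{\rm HS}^2\le B$, then $\sum_Kt_K^2\le B$, and at least half of the blocks have $t_K^2\le2B/M$. Choose $M$ so large that

$$\epsilon^{(1-2b)/4}\sqrt{2B/M}\le\sqrt\epsilon .$$

For these blocks, (8) gives $s_K\gtrsim1/\epsilon$. When $\epsilon$ is small enough, this forces $s_K=\mathbb E_Pg_K$. Hence $\mathbb E_Pg\gtrsim1/\epsilon$, uniformly over the laws with $\|\mathscr T\|_{\rm HS}^2\le B$. Taking $\epsilon$ small makes this at least $\delta$, as required. ∎
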